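\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}[thm]{Problem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}
\DeclareMathOperator{\cf}{cf}

\title{Short proofs of ZFC relations between cardinal invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prompted by results and questions of V. Fischer and D. T. Soukup, we give short proofs of two ZFC theorems on cardinal invariants at uncountable cardinals. Fischer and Soukup showed that $\mf b(\kappa)=\kappa^+$ implies $\mf a_e(\kappa)=\mf a_p(\kappa)=\kappa^+$ for $\kappa=\lambda^+$, and that it implies $\mf a_g(\kappa)=\kappa^+$ when also $2^{<\lambda}=\lambda$. We obtain all three equalities from one construction of a permutation group, with no assumption on $2^{<\lambda}$. We also prove that $\mf d(\kappa)\leq\mf r(\kappa)$ for every uncountable, regular $\kappa$. This improves their upper bounds for $\mf d(\kappa)$ and answers a question of D. Raghavan and S. Shelah.
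\end{abstract}

\maketitle

\section{Introduction}

This note concerns maximal eventually different families, and dominating and unsplit families, on an uncountable, regular cardinal $\kappa$. Clubs and the pressing down lemma yield relations between the sizes of these families that are not provable on $\omega$. Raghavan and Shelah \cite{RS} found two such relations, and Fischer and Soukup \cite{FS} developed both further. Our aim is to prove the main results of \cite{FS} by simpler arguments, which also need fewer hypotheses.

First, in Section \ref{sec:groups}, we prove \cite[Theorem 2.1]{FS}, which for $\kappa=\lambda^+$ turns an unbounded family of size $\kappa^+$ into maximal eventually different families of functions and of permutations, and into a maximal cofinitary group, all of size $\kappa^+$. The original proof, the only one known to us, consists of three constructions. Two of them use coherent chains of elementary submodels and define permutations point by point, and the one for groups needs $2^{<\lambda}=\lambda$. We use instead the fact that two free actions of a group are isomorphic if they have the same number of orbits. One lemma then gives all three conclusions, with no submodels or bookkeeping. The hypothesis $2^{<\lambda}=\lambda$, whose removal was left open in \cite{FS}, disappears.

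Next, in Section \ref{sec:reaping}, we turn to the bounds for $\mf d(\kappa)$ in \cite[Theorems 3.7 and 3.11]{FS}. We replace them by a direct proof of $\mf d(\kappa)\leq\mf r(\kappa)$ for all uncountable, regular $\kappa$. The two sections are independent, and we close with some questions that our arguments do not settle.

\medskip

Apart from Fodor's lemma and the basic properties of clubs, we quote just one result, the equality $\mf b(\kappa)=\mf b_{cl}(\kappa)$ of J. Cummings and Shelah. It is also the starting point in \cite{FS} and \cite{RS}.

\section{Unbounded families and cofinitary groups}\label{sec:groups}

Throughout, $\kappa$ is uncountable and regular, and $S(\kappa)$ is the group of permutations of $\kappa$. For $f,g\in\kappa^\kappa$, write $f\leq^*g$ if $f(\alpha)\leq g(\alpha)$ for all large enough $\alpha<\kappa$. The \emph{bounding number} $\mf b(\kappa)$ is the least size of a $\leq^*$-unbounded subset of $\kappa^\kappa$. We use the Cummings--Shelah theorem \cite[Theorem 6]{CS} in the following form: there is a family $\{f_\delta:\delta<\mf b(\kappa)\}\subseteq\kappa^\kappa$ such that
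\begin{equation}\label{eq:CS}
\text{for every $p\in\kappa^\kappa$, the set $\{\mu<\kappa:p(\mu)<f_\delta(\mu)\}$ is stationary for some $\delta$.}
\end{equation}

Two functions are \emph{eventually different} if they agree at fewer than $\kappa$ points, and a family is eventually different if any two distinct members are. A subgroup of $S(\kappa)$ is \emph{cofinitary} if each of its non-identity elements has fewer than $\kappa$ fixed points; equivalently, if it is an eventually different family. We write
\begin{enumerate}[(i)]
\item $\mf a_e(\kappa)$ for the least size of a maximal eventually different subset of $\kappa^\kappa$,
\item $\mf a_p(\kappa)$ for the least size of a maximal eventually different subset of $S(\kappa)$, and
\item $\mf a_g(\kappa)$ for the least size of a maximal cofinitary subgroup of $S(\kappa)$.
\end{enumerate}

\medskip

Improving a result of A. Blass, T. Hyttinen and Y. Zhang \cite{BHZ}, Raghavan and Shelah \cite{RS} used \eqref{eq:CS} and pressing down to build a maximal almost disjoint family of size $\kappa^+$ from $\mf b(\kappa)=\kappa^+$. Fischer and Soukup carried this method over to functions, permutations and groups. We prove their theorem in the following form.

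\begin{thm}\label{thm:main}
Let $\lambda$ be an infinite cardinal and $\kappa=\lambda^+$. If $\mf b(\kappa)=\kappa^+$, then
$$\mf a_e(\kappa)=\mf a_p(\kappa)=\mf a_g(\kappa)=\kappa^+.$$
\end{thm}

From \cite{FS,RS} we keep the division of $\kappa$ into the intervals of a club, and the use of Fodor's lemma for maximality. Free products are a standard way of enlarging cofinitary groups (see e.g.\ \cite{FSw}). Letting groups act on intervals by left multiplication is familiar from the Borel maximal cofinitary group on $\omega$ of H. Horowitz and Shelah \cite{HS}, as presented by D. Schrittesser \cite{Sch}. Our point is that, on suitable intervals, such actions can be made to extend \emph{any} given cofinitary group of size at most $\kappa$. This gives the next lemma.

\begin{lemma}\label{lm:ext}
Let $\kappa=\lambda^+$, let $G\leq S(\kappa)$ be a cofinitary group of size at most $\kappa$, and let $f\in\kappa^\kappa$. Then there is a cofinitary group $G'\supsetneq G$ of size at most $\kappa$ with the following property: if $p\in\kappa^\kappa$ and $\{\mu<\kappa:\mu\leq p(\mu)<f(\mu)\}$ is stationary, then $p$ agrees with some element of $G'$ on a stationary set.
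\end{lemma}

The theorem follows by applying the lemma $\kappa^+$ times.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\{f_\delta:\delta<\kappa^+\}$ as in \eqref{eq:CS}. Build an increasing chain $(H_\delta)_{\delta<\kappa^+}$ of cofinitary groups of size at most $\kappa$: start with the trivial group, take unions at limits, and get $H_{\delta+1}$ by applying Lemma \ref{lm:ext} to $H_\delta$ and $f_\delta$. The union $H$ is a cofinitary group of size at most $\kappa^+$.

Suppose that $p\in\kappa^\kappa$ is not constant on any stationary set. By Fodor's lemma, $\mu\leq p(\mu)$ for club many $\mu$. So for some $\delta$ we have $\mu\leq p(\mu)<f_\delta(\mu)$ for stationarily many $\mu$, and $p$ agrees with an element of $H_{\delta+1}$ on a stationary set.

This applies to every permutation $p$. Hence $H$ is a maximal eventually different subset of $S(\kappa)$, and in particular a maximal cofinitary group. A constant function agrees with a permutation at just one point, so $H$ together with the $\kappa$ constant functions is an eventually different family. It is maximal in $\kappa^\kappa$ by the previous paragraph. Thus all three invariants are at most $\kappa^+$.

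The lower bounds are well known, and we add them for completeness. By Lemma \ref{lm:ext}, no cofinitary group of size at most $\kappa$ is maximal. Given $\{h_i:i<\kappa\}\subseteq\kappa^\kappa$, the function $\mu\mapsto\sup_{i\leq\mu}(h_i(\mu)+1)$ is eventually different from each $h_i$. If the $h_i$ are permutations, go through $\mu<\kappa$ in order and, if $\mu$ is still unpaired, pair it with an unpaired $\nu>\mu$ outside $\{h_i(\mu),h_i^{-1}(\mu):i\leq\mu\}$. The permutation that swaps each pair can agree with $h_i$ only at points paired before step $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:ext}]
List $G$ as $\{g_i:i<\kappa\}$, allowing repetitions, and let $G_\mu=\langle g_i:i<\mu\rangle$ for $\mu<\kappa$. Fix any group $L$ of size $\lambda$. Let $K=G*L$ be the free product, and let $K_\mu$ be its subgroup generated by $G_\mu\cup L$. Then $(K_\mu)_{\mu<\kappa}$ is a continuous, increasing chain of groups of size $\lambda$, with union $K$. We will realize $K$ as the required group $G'$.

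The orbits of $G_\mu$ have size at most $\lambda$. Increasing $f$ only strengthens the conclusion, so we may assume that $[\mu,f(\mu))$ meets $\lambda$ many $G_\mu$-orbits, for each $\mu<\kappa$. By taking a diagonal intersection, find a club $E$ of nonzero limit ordinals such that for all $\mu\in E$,
\begin{enumerate}[(a)]
\item $\mu$ is closed under $f$ and under every element of $G_\mu$, and
\item all fixed points of non-identity elements of $G_\mu$ are below $\mu$.
\end{enumerate}
For $\mu\in E$, let $I_\mu=[\mu,\mu')$, where $\mu'$ is the next element of $E$. By (a), $[\mu,f(\mu))\subseteq I_\mu$. Also by (a), the group $G_\mu$ maps both $\mu$ and $\mu'$ onto themselves, so it acts on $I_\mu$.

\begin{clm}\label{clm:action}
For $\mu\in E$, the action of $G_\mu$ on $I_\mu$ extends to a free and transitive action of $K_\mu$ on $I_\mu$.
\end{clm}

\begin{proof}
The action of $G_\mu$ on $I_\mu$ is free by (b), and it has exactly $\lambda$ orbits by our assumption on $f$. The action of $G_\mu$ on $K_\mu$ by left multiplication is free as well. It too has exactly $\lambda$ orbits, since $|K_\mu|=\lambda$ and distinct elements of $L$ lie in distinct orbits. Choose orbit representatives $(x_\zeta)_{\zeta<\lambda}$ in $I_\mu$ and $(y_\zeta)_{\zeta<\lambda}$ in $K_\mu$. Then
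$$g(x_\zeta)\longmapsto gy_\zeta\qquad(g\in G_\mu,\ \zeta<\lambda)$$
is a $G_\mu$-equivariant bijection from $I_\mu$ to $K_\mu$. Identify the two sets by this bijection, and let $K_\mu$ act on itself by left multiplication.
\end{proof}

In particular, $L$ now acts on every $I_\mu$. Letting it act trivially below $\min E$, we get an action of $L$ on $\kappa$. Together with the given action of $G$, this defines an action of the free product $K$ on $\kappa$. For $\mu\in E$, the subgroup $K_\mu$ acts on $I_\mu$ as in Claim \ref{clm:action}, because its generators do.

Any $w\in K\setminus\{1\}$ belongs to $K_\mu$ for all large enough $\mu\in E$, and has no fixed point in $I_\mu$ for such $\mu$. So its fixed points are bounded in $\kappa$. Hence the action identifies $K$ with a cofinitary group $G'\supsetneq G$ of size at most $\kappa$.

Finally, let $p$ be as in the statement. For stationarily many $\mu\in E$ we have $p(\mu)\in I_\mu$, and then transitivity gives $w_\mu\in K_\mu$ with $w_\mu(\mu)=p(\mu)$. As $\mu$ is a limit, $w_\mu\in K_\eta$ for some $\eta<\mu$. By Fodor's lemma, one $\eta$ works for stationarily many $\mu$. Since $|K_\eta|<\kappa$, there is a single $w$ with $w_\mu=w$ on a stationary set, and $p$ agrees with $w$ there.
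\end{proof}

\section{Unsplit and dominating families}\label{sec:reaping}

\subsection*{Background}
A set $B\subseteq\kappa$ \emph{splits} $A\in[\kappa]^\kappa$ if both $A\cap B$ and $A\setminus B$ have size $\kappa$. We consider
\begin{enumerate}[(i)]
\item the \emph{dominating number} $\mf d(\kappa)$, the least size of a $\leq^*$-cofinal subset of $\kappa^\kappa$, and
\item the \emph{reaping number} $\mf r(\kappa)$, the least size of a family $F\subseteq[\kappa]^\kappa$ whose members cannot all be split by one set.
\end{enumerate}

Using Shelah's revised GCH theorem, Raghavan and Shelah proved $\mf d(\kappa)\leq\mf r(\kappa)$ for regular $\kappa\geq\beth_\omega$, and they asked about smaller uncountable $\kappa$ \cite[Question 15]{RS}. Fischer and Soukup proved the inequality when $\mf r(\kappa)<\mf b(\kappa)^{+\kappa}$ or $\cf(\mf r(\kappa))\leq\kappa$, and showed that $\mf d(\kappa)\leq\cf([\mf r(\kappa)]^\theta)$ whenever $\omega\leq\theta<\mf b(\kappa)$ \cite[Theorems 3.7 and 3.11]{FS}. The general case is \cite[Problem 4.3]{FS}.

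\subsection*{The inequality in ZFC}
None of the extra hypotheses is needed.

\begin{thm}\label{thm:dr}
Every uncountable, regular $\kappa$ satisfies $\mf d(\kappa)\leq\mf r(\kappa)$.
\end{thm}

The results just listed follow. Indeed, if $\omega\leq\theta<\mf b(\kappa)$ then $\theta<\mf d(\kappa)\leq\mf r(\kappa)$, and so $\mf r(\kappa)\leq\cf([\mf r(\kappa)]^\theta)$, as a cofinal family must cover $\mf r(\kappa)$.\footnote{The bound $\sup_{\nu<\mf r(\kappa)}\cf([\nu]^\omega)$ is also stated in \cite[Theorem 3.7(1)]{FS}. It has to be read with an additional factor $\mf r(\kappa)$, which is what the proof there gives: under GCH the supremum alone is $\kappa$. In that form it too follows from Theorem \ref{thm:dr}.}

Our proof combines two known devices. We build a decreasing sequence of clubs as in \cite[Lemma 9 and Theorem 13]{RS}, and we glue $\kappa$ many sets along a club as in the first case of \cite[Theorem 3.11]{FS}. The link is that the sets on which a non-increasing sequence of ordinal-valued functions drops form a point-finite family. This remark is standard in the study of ultrafilters (see \cite{Kan}, or \cite{Wu} for a recent use). Here it makes all covering arguments unnecessary.

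For unbounded $A\subseteq\kappa$, let $s_A(\alpha)$ be the least element of $A$ above $\alpha$. In this section all clubs contain $0$, and for a club $C$ we let $\fl{\xi}{C}=\max(C\cap(\xi+1))$.

\begin{obs}\label{obs:gaps}
If $\mc G\subseteq\kappa^\kappa$ has size less than $\mf d(\kappa)$, then there is a club $E$ such that, for each $g\in\mc G$, there are $\kappa$ many $\alpha$ with $E\cap(\alpha,g(\alpha)]=\emptyset$.
\end{obs}

\begin{proof}
Take $f$ with $f\not\leq^*g$ for all $g\in\mc G$, and let $E$ be the set of ordinals below $\kappa$ that are closed under $f$. Any $\alpha$ with $g(\alpha)<f(\alpha)$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dr}]
Let $F\subseteq[\kappa]^\kappa$ have size less than $\mf d(\kappa)$. We find one set that splits all members of $F$.

\begin{clm}\label{clm:finite}
There are sets $X_\beta\subseteq\kappa$ for $\beta<\kappa$ such that each $A\in F$ is split by $X_\beta$ for all but finitely many $\beta$.
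\end{clm}

\begin{proof}
We define a decreasing sequence of clubs $(C_\beta)_{\beta<\kappa}$, starting from $C_0=\kappa$ and taking intersections at limits. Given $C_\beta$, apply Observation \ref{obs:gaps} to $\{s_A\circ s_{C_\beta}:A\in F\}$, and let $C_{\beta+1}$ be the intersection of the resulting club with $C_\beta$. Put
$$X_\beta=\{\xi<\kappa:\fl{\xi}{C_{\beta+1}}<\fl{\xi}{C_\beta}\}.$$

Fix $A\in F$. For any $\beta$, there are $\kappa$ many $\alpha$ such that the point $\xi=s_A(s_{C_\beta}(\alpha))\in A$ satisfies $C_{\beta+1}\cap(\alpha,\xi]=\emptyset$. For these,
$$\fl{\xi}{C_{\beta+1}}\leq\alpha<s_{C_\beta}(\alpha)\leq\fl{\xi}{C_\beta}.$$
So $|A\cap X_\beta|=\kappa$ for every $\beta$.

On the other hand, for fixed $\xi$ the ordinals $\fl{\xi}{C_\beta}$ do not increase with $\beta$, so $\xi\in X_\beta$ for only finitely many $\beta$. Suppose that $A\setminus X_{\beta_n}$ were bounded for distinct indices $\beta_n$, $n<\omega$. Since $\cf(\kappa)>\omega$, any large enough $\xi\in A$ would lie in every $X_{\beta_n}$, which is impossible. So $|A\setminus X_\beta|=\kappa$ for all but finitely many $\beta$.
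\end{proof}

For $A\in F$ and $\alpha<\kappa$, use the regularity of $\kappa$ to choose $g_A(\alpha)<\kappa$ so that $(\alpha,g_A(\alpha)]$ meets both $A\cap X_\beta$ and $A\setminus X_\beta$ whenever $\beta\leq\alpha$ and $X_\beta$ splits $A$. Apply Observation \ref{obs:gaps} to $\{g_A:A\in F\}$ to get a club $E$, and let
$$B=\{\xi<\kappa:\xi\in X_{\fl{\xi}{E}}\}.$$

Fix $A\in F$, take one of the $\kappa$ many $\alpha$ with $E\cap(\alpha,g_A(\alpha)]=\emptyset$, and let $\beta=\fl{\alpha}{E}\leq\alpha$. Then $B$ coincides with $X_\beta$ on $(\alpha,g_A(\alpha)]$. As $E$ is unbounded, Claim \ref{clm:finite} shows that $X_\beta$ splits $A$ once $\alpha$ is large enough. In that case, both $A\cap B$ and $A\setminus B$ have elements above $\alpha$. Hence $B$ splits $A$.
\end{proof}

\section{Questions}

We end with three problems from the literature that are close to our results.

\begin{prob}[\cite{FS}]
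Does Theorem \ref{thm:main} extend to regular limit cardinals $\kappa>\omega$?
\end{prob}

In Lemma \ref{lm:ext}, one group $L$ of size less than $\kappa$ is as large as every interval $I_\mu$. This is where we need $\kappa$ to be a successor.

\begin{prob}[cf.\ {\cite[Question 14]{RS}}]
For a successor cardinal $\kappa>\omega$, does $\mf b(\kappa)=\kappa^{++}$ imply that $\mf a_e(\kappa)$, $\mf a_p(\kappa)$ or $\mf a_g(\kappa)$ equals $\kappa^{++}$?
\end{prob}

Let $\mf d_{cl}(\kappa)$ be the dominating number modulo the club filter.

\begin{prob}[\cite{CS}]
Can $\mf d_{cl}(\kappa)<\mf d(\kappa)$ hold for some uncountable, regular $\kappa$?
\end{prob}

As noted in \cite{FS}, a negative answer would give another proof of Theorem \ref{thm:dr}.

\end{document}
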